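\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remarkk}{Remark}[section]
\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Measure Transportation on Wiener Space: Necessary and Sufficient
Conditions on the Initial Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
{\small Let $(W,\mu,H)$ be an abstract Wiener space and let $\rho$ be any
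Borel probability on $W$. Feyel and \"Ust\"unel gave a sufficient condition
on $\rho$ for the optimal transport with cost $|x-y|_H^2$ to be realized by a
unique map. For $\rho=\mu$ they showed that this map is $I_W+\nabla\phi$,
with $\phi$ $1$-convex and square integrable. We determine exactly the
measures $\rho$ for which each of these conclusions holds for all targets at
finite distance. The map exists if and only if $\rho$ vanishes on the graphs
of differences of semiconvex functions. The potential $\phi$ exists if and
only if $\rho$ has a concentration property; when this fails, a generic target
has no measurable potential. The potential can be taken square integrable if
and only if $\rho$ satisfies a defective Poincar\'e inequality. Finally, for a
log-concave $\rho$, the map and the potential exist and are unique, the latter
up to a constant, if and only if the covariance of $\rho$ is a bounded,
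injective operator on $H$.}

\section{Introduction}

The problem of Monge \cite{Monge} is to carry a distribution of mass $\rho$
onto another one $\nu$ by a map of least cost. Kantorovitch \cite{Kan} allowed
the mass to split, so that the unknown becomes a plan, that is, a measure with
marginals $\rho$ and $\nu$. For the quadratic cost on $\R^n$ the relation
between the two problems rests on two facts. First, whatever $\rho$ may be, an
optimal plan is carried by the subdifferential of a convex function. Secondly,
this subdifferential is almost surely single valued if $\rho$ does not charge
small sets. Together they give the theorem of Brenier \cite{BRE} and McCann
\cite{Mc1}. The right small sets are the graphs of differences of convex
functions: it is sufficient that $\rho$ vanishes on them (cf.\
\cite{Zaj,G-Mc}), and Gigli \cite{Gig} has shown that it is also necessary.

Here we work on an abstract Wiener space $(W,\mu,H)$, with the Wasserstein
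distance
$$
d_H^2(\rho,\nu)=\inf\left\{\int_{W\times W}|x-y|_H^2\,d\ga(x,y):\
\ga\in\Sigma(\rho,\nu)\right\},
$$
where $\Sigma(\rho,\nu)$ is the set of plans and $|x-y|_H=\infty$ if
$x-y\notin H$. The basic results are due to Feyel and \"Ust\"unel \cite{F-U}.
Suppose that $d_H(\rho,\nu)<\infty$. Their Theorem 6.1 says that the optimal
plan is unique and is given by a map, provided that the conditional measures of
$\rho$ along a total increasing sequence of finite dimensional subspaces vanish
on the sets of codimension one. Their Theorem 4.1 says that, for $\rho=\mu$ and
$\nu\ll\mu$, this map is $I_W+\nabla\phi$, where $\phi$ is $1$-convex, square
integrable and unique up to a constant.

Later work has dealt with the regularity of $\phi$ \cite{Bo-K}, with the cost
$|x-y|_H$ \cite{Cav} and with quasi-product or symmetric measures at infinite
distance \cite{K-Z}. When the cost is the squared norm of a Hilbert space which
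carries both measures, it is known to be sufficient that $\rho$ vanishes on
hypersurfaces, cf.\ Gonz\'alez-Sanz, Hallin and Sen \cite{GHS} and Pinzi and
Savar\'e \cite{P-S}. For finite costs, Beiglb\"ock, Pammer and Schrott
\cite{BPS} characterize the good initial measures by means of $c$-concave
functions. For the Cameron-Martin cost only sufficient conditions seem to be
known. The obstacle is that the first of the two facts above breaks down.
Rockafellar's theorem \cite{ROC} gives a convex function on each coset $x+H$,
but in general the additive constants cannot be chosen measurably. That
infinite costs may have no potentials is known from examples (cf.\
\cite{BGMS}); we shall see that it happens here even for Gaussian $\rho$. Thus
the existence of the map and that of the potential are two separate questions,
and we answer both of them.

Section \ref{prelim} fixes the notations. In Section \ref{ineq} we compare the
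potentials of two transport problems, and we show that a small perturbation of
the target can force all its potentials to oscillate as much as a given one.

In Section \ref{map} we prove that {\em an optimal map exists for every $\nu$
at finite distance if and only if $\rho$ vanishes on the graphs of differences
of bounded semiconvex functions} (Theorem \ref{thm-map}). This is the exact
form of Theorem 6.1 of \cite{F-U}. The main tool is a version of Rockafellar's
formula in which the base point is free and penalized. It gives a bounded Borel
function which need not be a potential, but which has a corner wherever the
plan splits mass.

In Section \ref{potential} we prove that {\em a $1$-convex potential exists
for every $\nu$ at finite distance if and only if $\rho$ is concentrated}
(Theorem \ref{thm-pot}). For a measure which is ergodic under $H$, this means
that $\rho(A)\rho(B)$ is uniformly small when $A$ and $B$ are far apart; no
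rate is required. In this case the finiteness of the distance can also be
dropped. In the opposite case the targets which have a potential form a meagre
set. Theorem \ref{thm-L2} characterizes the measures for which the potentials
can be taken in $L^2(\rho)$.

Section \ref{logconcave} treats the log-concave measures. We prove that {\em
the optimal map exists and derives from a potential, unique up to a constant,
for every $\nu$ at finite distance if and only if the covariance of $\rho$ is
bounded and injective on $H$} (Theorem \ref{thm-lc}); the potential is then
square integrable. This extends Theorem 4.1 of \cite{F-U} to measures which are
not Gaussian and which may violate the hypothesis of Theorem 6.1 of \cite{F-U}
for every choice of the subspaces. This result, and no other in the paper, uses
the recent solution of the Kannan-Lov\'asz-Simonovits conjecture. Outside the
log-concave class we do not characterize the uniqueness of the potential.

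\section{Preliminaries and notations}
\label{prelim}

We only use that $W$ is a separable Fr\'echet space in which the separable
Hilbert space $H$ is densely and compactly injected. We write $|\cdot|$ and
$(\cdot,\cdot)$ for the norm and the scalar product of $H$, with $|x|=\infty$
if $x\notin H$. The closed balls of $H$ are compact in $W$, hence
$$
c(x,y)=\tfrac12|x-y|^2
$$
is lower semicontinuous. By orthonormalizing a separating sequence of $W^*$, we
get $\ell_i\in W^*$ which separate the points of $W$ and whose restrictions to
$H$ form an orthonormal basis $(e_i)$. Put $\pi_nx=\sum_{i\le n}\ell_i(x)e_i$.
The maps $\pi_n$ generate the Borel $\sigma$-algebra, and $|\pi_nx|$ increases
to $|x|$ for all $x\in W$. Throughout, $\rho$ is a Borel probability on $W$,
$\rho_n=\pi_n\rho$, and $\|\cdot\|$ is the norm of $L^2(\rho)$.

Let $J(\ga)=\int|x-y|^2d\ga$. A plan $\ga\in\Sigma(\rho,\nu)$ is called {\em
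optimal} if $J(\ga)=d_H^2(\rho,\nu)<\infty$, and it is called an {\em $H$-plan}
if it is carried by $\{x-y\in H\}$. An optimal plan exists for every $\nu$ in
$$
\PP_\rho=\{\nu:\ d_H(\rho,\nu)<\infty\}.
$$
We use freely the gluing of plans along a common marginal (cf.\ \cite{Vil},
Chapter 1). The metric space $(\PP_\rho,d_H)$ is complete: if
$\sum d_H(\nu_n,\nu_{n+1})<\infty$, gluing gives random variables $Y_n$ of laws
$\nu_n$ such that $\sum(Y_{n+1}-Y_n)$ converges in mean square in $H$.

For two functions $\phi,\psi$ with values in $\R\cup\{\infty\}$ we put
\begin{equation}
\label{gap}
G(x,y)=\phi(x)+\psi(y)+c(x,y),
\end{equation}
and $G_n$ is associated in the same way to $\phi_n,\psi_n$. By the
Kantorovitch duality (\cite{Vil}, Theorem 5.10 (i)), if $\ga$ is optimal and
$\eps>0$, there are $\phi,\psi\in C_b(W)$ with $G\ge0$ and
$\int G\,d\ga\le\eps$. A set $\Gamma\subset\{c<\infty\}$ is {\em cyclically
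monotone} if
$$
\sum_{i=0}^Nc(x_i,y_i)\le\sum_{i=0}^Nc(x_{i+1},y_i)
\qquad\mbox{whenever }(x_i,y_i)\in\Gamma\mbox{ and }x_{N+1}=x_0.
$$
An optimal plan is carried by such a set, namely by $\{G_n\to0\}$, where $G_n$
corresponds to $\eps=2^{-n}$.

A Borel function $\phi:W\to\R\cup\{\infty\}$ is called {\em $1$-convex} if, for
every $x\in W$, the map $h\mapsto\phi(x+h)+\frac12|h|^2$ is convex and lower
semicontinuous on $H$. This is the notion of \cite{F-U1}, required on every
coset since we have no reference measure. The positive multiples of $1$-convex
functions are called {\em semiconvex}. If $\phi(x)<\infty$, we define
$$
\partial\phi(x)=\left\{\xi\in H:\ \phi(x+h)\ge\phi(x)+(\xi,h)-\tfrac12|h|^2
\mbox{ for all }h\in H\right\},
$$
and otherwise $\partial\phi(x)=\emptyset$. Thus $y-x\in\partial\phi(x)$ if and
only if $\phi+c(\cdot,y)$ attains a finite minimum at $x$. In particular the
set of these pairs $(x,y)$ is cyclically monotone.

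\begin{definition}
A $1$-convex function $\phi$ is a potential of the plan $\ga$ if
$y-x\in\partial\phi(x)$ on a Borel set of full $\ga$-measure. It is a potential
of $(\rho,\nu)$ if it is a potential of some $\ga\in\Sigma(\rho,\nu)$.
\end{definition}

Let $f$ be bounded and $1$-convex. Then $\partial f(x)$ is non-empty, and the
choice $h=\xi$ shows that its elements satisfy $|\xi|^2\le2(\sup f-\inf f)$.
Hence $f$ is Lipschitz along $H$ and the graph of $\partial f$ is Borel in
$W\times H$, so that the measurable selection theorem applies to it. We denote
by $\nabla f(x)$ the element of least norm of $\partial f(x)$, and we put
$$
q_f(x,h)=\lim_{t\downarrow0}\frac{f(x+th)+f(x-th)-2f(x)}{t}
=\max_{\xi,\xi'\in\partial f(x)}(\xi-\xi',h).
$$
This is a Borel function of $x$ and a seminorm in $h$, bounded by a constant
times $|h|$. We say that $f$ is {\em differentiable} at $x$ if
$q_f(x,\cdot)=0$. This is G\^ateaux differentiability along $H$, and it means
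that $\partial f(x)$ has only one element.

Finally, $\I$ is the $\sigma$-algebra of the Borel sets $A$ such that $A+H=A$.
The $\I$-measurable real functions are called {\em invariant}, and $\rho$ is
{\em ergodic} if it is trivial on $\I$. The next lemma is an analogue of a
theorem of Thorisson \cite{Tho} for locally compact groups.

\begin{lemma}
\label{coupling}
Two finite measures on $W$ are the marginals of a measure carried by
$\{x-y\in H\}$ if and only if they agree on $\I$.
\end{lemma}
\proof
The necessity is clear. Conversely, choose successively measures carried by
$\{x-y\in H\}$ whose marginals are dominated by what remains of the two given
measures, each time with at least half of the largest possible mass. The final
remainders $\alpha,\alpha'$ agree on $\I$, and no measure with marginals
$\alpha,\alpha'$ charges $\{x-y\in H\}$. By a theorem of Kellerer (\cite{Kel},
cf.\ Proposition 2.1 of \cite{BGMS}), a Borel set with this property is
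contained in $(N\times W)\cup(W\times N')$, where $\alpha(N)=\alpha'(N')=0$.
Let $A\subset W\setminus N$ be a $\sigma$-compact set which carries $\alpha$.
Then $A+H\in\I$ and $A+H\subset N'$. Therefore
$\alpha(W)=\alpha(A+H)=\alpha'(A+H)=0$.
\qed

\begin{lemma}
\label{extension}
Let $\ga\in\Sigma(\rho,\nu)$ be an $H$-plan and let $\varphi$ be a Borel
function, finite $\rho$-almost surely. Assume that
$\varphi(x)+c(x,y)\le\varphi(x')+c(x',y)$ for all $(x,y),(x',y')$ in a Borel
set of full $\ga$-measure. Then $\varphi$ is $\rho$-almost surely equal to a
potential of $\ga$.
\end{lemma}
\proof
By the Lusin theorem we may replace this set by a countable union $\Gamma$ of
compact sets, on each of which $w(x,y)=\varphi(x)+c(x,y)$ is finite and
continuous. Define
$$
\phi(z)=\sup_{(x,y)\in\Gamma}\{w(x,y)-c(z,y)\}.
$$
This is a countable supremum of upper semicontinuous functions, so it is Borel.
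It equals $-\infty$ exactly on the cosets which do not meet the second
projection of $\Gamma$, and there we replace it by zero. On the other cosets
$\phi(z+h)+\frac12|h|^2$ is a supremum of continuous affine functions of $h$.
If $(x,y)\in\Gamma$, the hypothesis gives $\phi(x)=\varphi(x)$, and then $x$
minimizes $\phi+c(\cdot,y)$.
\qed

\section{Some inequalities for the potentials}
\label{ineq}

Let $\phi,\phi'$ be $1$-convex and put $u=\phi'-\phi$. Suppose that
$y-x\in\partial\phi(x)$, $y'-x'\in\partial\phi'(x')$ and $y-y'\in H$, and that
both functions are finite at $x$ and $x'$. Adding the inequalities
$\phi(x)+c(x,y)\le\phi(x')+c(x',y)$ and
$\phi'(x')+c(x',y')\le\phi'(x)+c(x,y')$, we obtain
\begin{equation}
\label{compare}
u(x')-u(x)\le(x'-x,y'-y).
\end{equation}
The truncation in the following proof is that of Schachermayer and Teichmann
\cite{S-T}.

\begin{proposition}
\label{same}
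Let $\phi$ be a potential of $\ga\in\Sigma(\rho,\nu)$. Then $\phi$ is a
potential of every $\beta\in\Sigma(\rho,\nu)$ which has a potential. If
$d_H(\rho,\nu)<\infty$, then $\ga$ is optimal and $\phi$ is a potential of
every optimal plan in $\Sigma(\rho,\nu)$.
\end{proposition}
\proof
Given an $H$-plan $\beta\in\Sigma(\rho,\nu)$, take $X,X',Y$ such that $(X,Y)$
has law $\ga$ and $(X',Y)$ has law $\beta$. Then
$$
\Delta=\phi(X')+c(X',Y)-\phi(X)-c(X,Y)\ge0,
$$
and $\phi$ is a potential of $\beta$ as soon as $\Delta=0$ almost surely. If
$\beta$ has a potential $\phi'$, then $0\le\Delta\le u(X)-u(X')$. Since $u(X)$
and $u(X')$ have the same law, they are equal, hence $\Delta=0$.

Assume now that $\beta$ is optimal. The variable $V=\phi(X)-\phi(X')$ is
bounded above by $c(X',Y)$. Truncating $\phi$ at $\pm n$, we get centered
variables $V_n$ with $V_n^\pm\uparrow V^\pm$. Hence $V$ is integrable and
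centered, which means that $J(\beta)=J(\ga)+2E[\Delta]$. Consequently $\ga$ is
optimal and $\Delta=0$.
\qed

A pair $(\rho,\nu)$ may have many potentials, so one potential with a large
oscillation says nothing about the others. The next lemma removes this
difficulty. We say that two bounded functions $a,b\ge0$ are {\em linked} if
$a\rho$ and $b\rho$ are the marginals of a measure carried by
$\{|x-y|\le R\}$, for some finite $R$.

\begin{lemma}
\label{rigid}
Let $U\subset\PP_\rho$ be open, let $\nu_0\in U$ and let $\phi_0$ be a
potential of $(\rho,\nu_0)$. There is $\delta_0\in(0,1)$ with the following
property. Let $f$ be bounded and $1$-convex, let $a,b$ be linked, let $\eps>0$
and put
$$
\delta=\frac{\delta_0}{1+\|\nabla f\|},\qquad\phi=(1-\delta)\phi_0+\delta f.
$$
Then there is a non-empty open set $U'\subset U$ such that
$$
\int F(\phi'-\phi)\,(a-b)\,d\rho\le\eps
$$
for every $\nu'\in U'$, every potential $\phi'$ of $(\rho,\nu')$ and every
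non-decreasing $1$-Lipschitz function $F$ with $F(\phi'-\phi)\in L^1(\rho)$.
\end{lemma}
\proof
Let the law of $(X_0,Y_0)$ be a plan in $\Sigma(\rho,\nu_0)$ with potential
$\phi_0$. Then $\phi$ is a potential of the law $\ga$ of
$$
\bigl(X_0,\ X_0+(1-\delta)(Y_0-X_0)+\delta\nabla f(X_0)\bigr).
$$
The second marginal $\nu$ of $\ga$ satisfies
$d_H(\nu,\nu_0)\le\delta_0(1+d_H(\rho,\nu_0))$. We choose $\delta_0$ so small
that this implies $\nu\in U$.

For small $t>0$, $\ga_t=(1+tb(x)-ta(x))\ga$ is a plan of finite cost with
potential $\phi$. Its marginals are $(1+tb-ta)\rho$ and
$\nu_t=\nu-t\nu_a+t\nu_b$, where $\nu_a,\nu_b$ are the second marginals of
$a(x)\ga$ and $b(x)\ga$. Since $a,b$ are linked, gluing gives a coupling of
$\nu_a$ and $\nu_b$ of finite cost. Hence $d_H^2(\nu,\nu_t)=O(t)$, and we fix
$t>0$ such that $\nu_t\in U$.

Let $\eta=d_H(\nu_t,\nu')\le1$ and let $\phi'$ be a potential of
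$\ga'\in\Sigma(\rho,\nu')$. Take $X,Y,Y',X'$ such that $(X,Y)$ has law $\ga_t$,
$(X',Y')$ has law $\ga'$ and $E|Y-Y'|^2=\eta^2$. As $\ga'$ is optimal,
$E|X-X'|^2\le C^2$, where $C$ does not depend on $\nu'$. By (\ref{compare}),
$$
t\int F(u)(a-b)\,d\rho=E[F(u(X'))-F(u(X))]\le E[\,|X'-X|\,|Y'-Y|\,]\le C\eta.
$$
It suffices to take for $U'$ a small ball around $\nu_t$.
\qed

\section{Construction and uniqueness of the transport map}
\label{map}

\begin{definition}
Let $e\in H$ be a unit vector, let $\ell\in W^*$ satisfy $\ell(e)=1$ and put
$Px=x-\ell(x)e$. A set of the form
$$
S=\{x\in W:\ \ell(x)=g_1(Px)-g_2(Px)\},
$$
with $g_1,g_2$ bounded and semiconvex, is called a d.c.\ hypersurface
transversal to $e$. A measure is $H$-regular if it vanishes on all the d.c.\
hypersurfaces.
\end{definition}

The first lemma is the argument of Zaj\'\i\v cek \cite{Zaj}, carried out on all
the cosets at once.

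\begin{lemma}
\label{zajicek}
If $f$ is bounded and $1$-convex and $|e|=1$, then $\{x:q_f(x,e)>0\}$ is
covered by countably many d.c.\ hypersurfaces transversal to $e$. Conversely,
for every d.c.\ hypersurface $S$ there is a bounded $1$-convex function which
is differentiable at no point of $S$.
\end{lemma}
\proof
Choose $\ell$ with $\ell(e)=1$. For rational $a$ and $N\in\N$, define the
bounded Borel function
$$
g_{a,N}(z)=\min_{|s|\le N}\{f(z+se)+s^2-as\}.
$$
Since $s^2+|h|^2=\frac12|h+se|^2+\frac12|h-se|^2$, the function
$f(z+h+se)+s^2+|h|^2$ is jointly convex in $(h,s)$. Hence $g_{a,N}/2$ is
$1$-convex. If $q_f(x,e)>0$, the convex function $s\mapsto f(Px+se)+s^2$ has
two rational subgradients $a<b$ at $s=\ell(x)$. For $N\ge|\ell(x)|$ both minima
are attained at this point, so that
$g_{a,N}(Px)-g_{b,N}(Px)=(b-a)\ell(x)$. This proves the first claim.

For the second, take $\chi\in C_b^2(\R)$ with $\chi(s)=s$ for
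$|s|\le1+\sup|g_1-g_2|$. The function
$g=\max(g_1\circ P,\ g_2\circ P+\chi\circ\ell)$ is bounded and semiconvex, and
$g(x+te)=g(x)+t^+$ for $x\in S$ and $|t|\le1$. A small multiple of $g$ has the
required properties.
\qed

The following lemma takes the place of the potential, which may not exist.

\begin{lemma}
\label{corner}
Let $\Gamma\subset W\times W$ be a compact, cyclically monotone set on which
$c$ is continuous. There is a bounded $1$-convex function $f$ such that
$$
5\,q_f(x,h)\ge(y^+-y^-,h)
\qquad\mbox{for all }(x,y^+),(x,y^-)\in\Gamma\mbox{ and }h\in H.
$$
\end{lemma}
\proof
Let $M$ be the maximum of $|x-y|$ on $\Gamma$. For a finite sequence
$\omega=((x_i,y_i),\,0\le i\le N)$ in $\Gamma$ and for $x\in W$, put
$x_{N+1}=x$ and
\begin{align*}
S_\omega(x)&=\sum_{i=0}^N\{c(x_i,y_i)-c(x_{i+1},y_i)\},\\
F_\omega(x)&=S_\omega(x)-|x-x_0|^2-|x-x_N|^2.
\end{align*}
Define $F=\max(0,\sup_\omega F_\omega)$. For fixed $N$ the supremum over the
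compact set $\Gamma^{N+1}$ is upper semicontinuous, hence $F$ is Borel. The
function $h\mapsto F_\omega(x+h)+\frac52|h|^2$ is either continuous and affine
or identically $-\infty$. If $F_\omega(x)$ is finite, the cyclic monotonicity
gives
\begin{align*}
S_\omega(x)-|x-x_0|^2&\le c(x_0,y_N)-c(x,y_N)-|x-x_0|^2\\
&=(x_0-x,x-y_N)-\tfrac12|x-x_0|^2\\
&\le\tfrac12|x-y_N|^2\ \le\ |x-x_N|^2+M^2.
\end{align*}
Therefore $0\le F\le M^2$, and $f=F/5$ is $1$-convex.

Let $(x,y^\pm)\in\Gamma$. The sequence reduced to $(x,y^+)$ gives the value
zero at $x$, so $F(x)=\sup_\omega F_\omega(x)$. Appending $(x,y^\pm)$ to an
arbitrary $\omega$, we get
$$
F(x\pm h)\ge S_\omega(x)\pm(y^\pm-x,h)-\tfrac32|h|^2-|x\pm h-x_0|^2.
$$
We add these two inequalities and take the supremum over $\omega$. This gives
$$
F(x+h)+F(x-h)\ge2F(x)+(y^+-y^-,h)-5|h|^2,
$$
and the lemma follows.
\qed

\begin{theorem}
\label{thm-map}
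For any Borel probability $\rho$ on $W$ the following are equivalent:
\begin{enumerate}
\item[i)] $\rho$ is $H$-regular.
\item[ii)] Every bounded $1$-convex function is differentiable $\rho$-almost
surely.
\item[iii)] Every plan with first marginal $\rho$ which is carried by a
cyclically monotone Borel set is of the form $(I_W\times T)\rho$, with $T$
Borel.
\item[iv)] For every $\nu\in\PP_\rho$ the optimal plan is unique and is given
by a map.
\item[v)] For every $\nu\in\PP_\rho$ some optimal plan is given by a map.
\end{enumerate}
If the second marginal is also $H$-regular, the maps of iii) and iv) are almost
surely invertible.
\end{theorem}
\proof
A bounded $1$-convex $f$ is differentiable at $x$ if and only if
$q_f(x,e_i)=0$ for all $i$. Hence i) and ii) are equivalent by Lemma
\ref{zajicek}.

Assume ii) and let $\ga$ be as in iii). By the Lusin theorem, $\ga$ is carried
by an increasing union of sets $\Gamma_k$ to which Lemma \ref{corner} applies.
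Outside a $\rho$-negligible Borel set of points $x$, all the functions given by
that lemma are differentiable, so the section of $\bigcup_k\Gamma_k$ at $x$ has
at most one point. Thus $\ga$ is carried by the graph of a Borel map.

If iii) holds, every optimal plan is given by a map. This applies to the half
sum of two optimal plans, which must therefore coincide. Hence iii) implies
iv), and iv) implies v).

Suppose that ii) fails for some $f$. As in \cite{Gig}, we split the mass at the
corners of $f$. Choose measurable selections $\xi^\pm$ of $\partial f$ which
differ on a set of positive measure, and put
$$
\ga=\tfrac12\bigl(I_W\times(I_W+\tfrac12\xi^+)\bigr)\rho+
\tfrac12\bigl(I_W\times(I_W+\tfrac12\xi^-)\bigr)\rho.
$$
This plan has finite cost, it is not given by a map, and $f/2$ is a potential
of it. By Proposition \ref{same}, $\ga$ is optimal and $f/2$ is a potential of
every optimal plan with the same marginals. The function $f/2+c(\cdot,y)$ is
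strictly convex on $y+H$, so it has at most one minimizer. Gluing two optimal
plans along $y$, we see that they are equal. Hence v) fails.

For the last assertion it suffices to exchange the two coordinates.
\qed

\begin{remarkk}
\label{lines}
{\rm The proof shows that it is enough to test the hypersurfaces transversal to
the vectors of a total subset of $H$. A d.c.\ hypersurface transversal to $e$
meets each coset of a finite dimensional subspace of $H$ containing $e$ in a
Lipschitz graph of codimension one. Hence the hypothesis of Theorem 6.1 of
\cite{F-U} implies i). Moreover such a hypersurface meets each line parallel to
$e$ exactly once. It is therefore sufficient that, for a total set of
directions, the conditional measures of $\rho$ on the lines have no atoms.
Conditions on lines go back to Cuesta and Matr\'an \cite{C-M} in the case of a
Hilbert space. Neither condition is necessary, cf.\ Remark \ref{example}.}
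\end{remarkk}

\section{Construction of the potential}
\label{potential}

Let $\rho^{(2)}$ be the law of two samples of $\rho$ which are conditionally
independent given $\I$, so that
$$
\rho^{(2)}(A\times B)=\int\rho(A|\I)\,\rho(B|\I)\,d\rho.
$$
If $\rho$ is ergodic, then $\rho^{(2)}=\rho\otimes\rho$. Two sets $A,B$ are
called {\em $r$-separated} if $|x-x'|>r$ for all $x\in A$ and $x'\in B$.

\begin{definition}
Let $\kappa(r)$ be the supremum of $\rho^{(2)}(A\times B)$ over the
$r$-separated Borel sets $A,B$. We say that $\rho$ is concentrated if
$\lim_{r\to\infty}\kappa(r)=0$.
\end{definition}

By inner regularity, compact sets give the same supremum. In finite dimension
every probability is concentrated. For the Wiener measure
$\kappa(r)\le e^{-r^2/4}$, cf.\ Corollary 3.2 of \cite{F-U}.

We shall obtain the potential as a limit of approximate dual solutions. As in
\cite{B-S}, we use the theorem of Koml\'os \cite{Kom}: a bounded sequence of
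$L^1$ has a subsequence whose Ces\`aro means converge almost surely. Since our
functions are only bounded in probability, we take their medians instead of
their means.

\begin{lemma}
\label{limit}
Let $\ga\in\Sigma(\rho,\nu)$ and let $\phi_n,\psi_n$ be Borel functions such
that $G_n\ge0$ everywhere and $G_n\to0$ in $\ga$-probability. If $(\phi_n)$ is
bounded in $\rho$-probability, then $\ga$ has a potential. If
$\sup_n\|\phi_n\|^2\le C$, then $\ga$ has a potential $\phi$ with
$\|\phi\|^2\le2C$.
\end{lemma}
\proof
There is a continuous, non-decreasing, unbounded function $\theta$ with
$\theta(0)=0$ and $C=\sup_n\int\theta(|\phi_n|)d\rho<\infty$; in the second
case we take $\theta(s)=s^2$. Passing to a subsequence, we may assume that
$G_n\to0$ $\ga$-almost surely and that the Ces\`aro means of
$\theta(|\phi_n|)$ converge $\rho$-almost surely to some $S$. The Fatou lemma
gives $\int S\,d\rho\le C$. For a real sequence $a=(a_n)$ define
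$$
\Lambda(a)=\inf\left\{s\in\R:\ \liminf_{N\to\infty}\frac1N\,
\#\{n\le N:a_n\le s\}>\frac12\right\}.
$$
This is a Borel functional, and $\Lambda(a)+t\le\Lambda(a')+t'$ whenever
$\limsup_n(a_n+t-a_n'-t')\le0$. Put $\varphi(x)=\Lambda((\phi_n(x)))$. If
$\theta(s)>2S(x)$, the set $\{n:|\phi_n(x)|\ge s\}$ has upper density less than
$1/2$, hence $|\varphi(x)|\le s$. Thus $\varphi$ is almost surely finite and
$\theta(|\varphi|)\le2S$. If $G_n(x,y)\to0$, then $c(x,y)<\infty$ and, for every
$x'$ and all large $n$,
$$
\phi_n(x)+c(x,y)-G_n(x,y)=-\psi_n(y)\le\phi_n(x')+c(x',y).
$$
Applying $\Lambda$, we see that $\varphi$ satisfies the hypothesis of Lemma
\ref{extension}.
\qed

The next estimate does not involve the cost of $\ga$.

\begin{lemma}
\label{apriori}
Let $\ga,\beta\in\Sigma(\rho,\nu)$ and let $\phi,\psi$ be real Borel functions
with $G\ge0$ and $\int G\,d\ga\le1$. There is an invariant function $m$ such
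that, for all $r\ge1$,
$$
\rho\{|\phi-m|>6r^2\}\le3\eps(r),\qquad
\eps(r)=8\kappa(r/2)+\beta\{|x-y|>r/2\}+\frac1r.
$$
\end{lemma}
\proof
We regard $\I$ as a $\sigma$-algebra on $W\times W$ through the first
coordinate. The variable $L=|x-y|+G(x,y)$ is $\ga$-almost surely finite. Under
a regular conditional probability of $\ga$ given $\I$, let $M$ be the least
median of $L$, and let $m$ be the least median of $\phi(x)$ conditioned on
$\{L\le M\}$. Both are invariant functions. Replacing $(\phi,\psi)$ by
$(\phi-m,\psi+m)$ does not change $G$, so we assume that $m=0$. The sets
$$
\Gamma_\pm=\{L\le M,\ \pm\phi(x)\ge0\}
$$
have conditional probability at least $1/4$. We replace them by
$\sigma$-compact subsets of the same measure and denote by $A_\pm$ their first
projections. Let $A_\pm^r=A_\pm+\{h:|h|\le r\}$. Since
$\rho(A_\pm|\I)\ge1/4$, we have $\rho(W\setminus A_\pm^r)\le4\kappa(r)$, and
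consequently
$$
\nu(W\setminus A_-^r)\le4\kappa(r/2)+\beta\{|x-y|>r/2\}.
$$
Hence $\Omega=\{x\in A_+^r,\ y\in A_-^r,\ G\le r\}$ satisfies
$\ga(\Omega^c)\le\eps(r)$.

Let $(x,y)\in\Omega$. There is $(x',y')\in\Gamma_+$ with $|x-x'|\le r$. Since
$G(x,y')\ge0$ and $M(x')=M(x)$,
$$
\phi(x)\ge\phi(x')-G(x',y')+c(x',y')-c(x,y')\ge-Mr-\tfrac12r^2.
$$
There is also $x''\in A_-$ with $|x''-y|\le r$, and $G(x'',y)\ge0$ gives
$\psi(y)\ge-\frac12r^2$. It follows from (\ref{gap}) that, on $\Omega$,
$$
\phi(x)\le\tfrac32r^2\qquad\mbox{and}\qquad L\le r+\sqrt{2Mr+4r^2}.
$$
The last quantity is smaller than $M$ if $M>5r$. As $M$ is a conditional median
of $L$, we obtain
$$
\tfrac12\ga\{M>5r\}\le\ga\{M>5r,\ L\ge M\}\le\ga(\Omega^c)\le\eps(r).
$$
On $\Omega\cap\{M\le5r\}$ we have $|\phi(x)|\le6r^2$, which proves the lemma.
\qed

For a compact set $B$ and $r\ge1$ we shall use the test function
\begin{equation}
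\label{test}
f_{B,r}(x)=\frac1r\max\left\{0,\ \sup_{z\in B}
\left(\tfrac12r^2-c(x,z)\right)\right\}.
\end{equation}
It is bounded, $1$-convex and $1$-Lipschitz along $H$. It equals $r/2$ on $B$,
and it vanishes on every set which is $r$-separated from $B$.

\begin{theorem}
\label{thm-pot}
For any Borel probability $\rho$ on $W$ the following are equivalent:
\begin{enumerate}
\item[i)] $\rho$ is concentrated.
\item[ii)] $(\rho,\nu)$ has a potential for every $\nu$ which agrees with
$\rho$ on $\I$.
\item[iii)] $(\rho,\nu)$ has a potential for every $\nu\in\PP_\rho$.
\item[iv)] The set of the $\nu\in\PP_\rho$ such that $(\rho,\nu)$ has a
potential is not meagre in $(\PP_\rho,d_H)$.
\end{enumerate}
\end{theorem}
\proof
Clearly ii) implies iii), and iii) implies iv) by the Baire theorem.

Let us prove that i) implies ii). By Lemma \ref{coupling} there are $X,Y$ with
laws $\rho,\nu$ and $X-Y\in H$. Put $Y_n=Y$ if $|X-Y|\le n$ and $Y_n=X$
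otherwise. The law $\nu_n$ of $Y_n$ belongs to $\PP_\rho$ and converges to
$\nu$ in total variation. Let $\ga_n\in\Sigma(\rho,\nu_n)$ be optimal, and
choose $\phi_n,\psi_n\in C_b(W)$ with $G_n\ge0$ and $\int G_nd\ga_n\le1/n$. We
apply Lemma \ref{apriori}, taking for $\beta$ the law of $(X,Y_n)$, and we
replace $(\phi_n,\psi_n)$ by $(\phi_n-m_n,\psi_n+m_n)$. Since
$|X-Y_n|\le|X-Y|$, the new sequence $(\phi_n)$ is bounded in
$\rho$-probability. The functions $G_n$ are unchanged, hence lower
semicontinuous.

Put $u=\phi_n-\phi_k$, $v=\psi_k-\psi_n$ and
$D(x,y)=\arctan u(x)-\arctan v(y)$. On $\{c<\infty\}$ we have
$u(x)-v(y)=G_n-G_k$, hence $-G_k\le D\le G_n$. The integral of $D$ depends only
on the marginals, therefore
$$
\int|D|\,d\ga_k\le\int D\,d\ga_k+\frac2k
\le\frac1n+\frac\pi2\,|\nu_n-\nu_k|(W)+\frac2k.
$$
Since $u$ is bounded in $\rho$-probability uniformly in $n$ and $k$, it follows
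that $\int(|u(x)-v(y)|\wedge1)\,d\ga_k\to0$ as $n,k\to\infty$. Consequently
$\int(G_n\wedge1)\,d\ga_k\to0$. The sequence $(\ga_k)$ is tight, and any weak
cluster point $\ga$ of it belongs to $\Sigma(\rho,\nu)$. By lower
semicontinuity,
$$
\int(G_n\wedge1)\,d\ga\le\limsup_k\int(G_n\wedge1)\,d\ga_k,
$$
which tends to zero as $n\to\infty$. Lemma \ref{limit} gives a potential of
$\ga$.

Assume now that i) fails. Since $\kappa$ is non-increasing, there is $\eps>0$
such that $\kappa(r)>\eps$ for all $r$. Let $E_k$ be the set of the
$\nu\in\PP_\rho$ such that $(\rho,\nu)$ has a potential $\phi$ with
$\rho\{|\phi|>k\}\le\eps/8$. To contradict iv), it is enough to show that each
$E_k$ is nowhere dense.

Suppose that $E_k$ is dense in a non-empty open set $U$. Take
$\nu_0\in E_k\cap U$, a corresponding potential $\phi_0$, and the number
$\delta_0$ of Lemma \ref{rigid}. Let $r=4(4k+1)/\delta_0$ and choose
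$r$-separated compact sets $A,B$ with $\rho^{(2)}(A\times B)>\eps$. The
measures $1_A\rho(B|\I)\rho$ and $1_B\rho(A|\I)\rho$ agree on $\I$, and their
mass exceeds $\eps$. We restrict the coupling of Lemma \ref{coupling} to
$\{|x-y|\le R\}$ with $R$ large. This gives linked functions $a\le1_A$ and
$b\le1_B$ with $\int a\,d\rho>\eps$.

We apply Lemma \ref{rigid} to $f=f_{B,r}$, for which $\delta\ge\delta_0/2$, and
to the function $F(s)=\min(1,(s+2k+1)^+)$. As $E_k$ meets $U'$, there is a
potential $\phi'$ such that
$$
\rho\{|\phi'|>k\}\le\eps/8\qquad\mbox{and}\qquad
\int F(\phi'-\phi)(a-b)\,d\rho\le\eps/2.
$$
The set $Z=\{|\phi_0|>k\}\cup\{|\phi'|>k\}$ has measure at most $\eps/4$. On
$A\setminus Z$ we have $\phi'-\phi\ge-2k$, and on $B\setminus Z$ we have
$\phi'-\phi\le2k-\delta r/2\le-2k-1$. Hence the last integral is at least
$\int a\,d\rho-\rho(Z)>3\eps/4$, which is a contradiction.
\qed

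Together, Theorems \ref{thm-map} and \ref{thm-pot} give the exact range of the
theorem of Brenier and McCann for the Cameron-Martin cost.

\begin{corollary}
\label{brenier}
The measure $\rho$ is $H$-regular and concentrated if and only if every
$\nu\in\PP_\rho$ is the image of $\rho$ under a Borel map $T=I_W+\xi$ such that
$\xi(x)\in\partial\phi(x)$ almost surely, for some $1$-convex $\phi$. In this
case such a map exists for every $\nu$ which agrees with $\rho$ on $\I$. It is
almost surely unique, it is optimal if $d_H(\rho,\nu)<\infty$, and it is almost
surely invertible if $\nu$ is $H$-regular.
\end{corollary}
\proof
If $\rho$ has the two properties, Theorem \ref{thm-pot} gives a plan with a
potential, and Theorem \ref{thm-map} iii) shows that it comes from a map. Two
such plans have a common potential by Proposition \ref{same}. Their half sum
then comes from a map too, so they are equal. The optimality and the
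invertibility follow from the same results. Conversely, if $T$ exists for all
$\nu\in\PP_\rho$, then $(I_W\times T)\rho$ is optimal, and we apply Theorem
\ref{thm-map} v) and Theorem \ref{thm-pot} iii).
\qed

In this situation $\xi$ is, up to a negligible set, the only measurable
selection of $\partial\phi$, again by Theorem \ref{thm-map} iii). We therefore
write $T=I_W+\nabla\phi$. The condition that $\nu$ agrees with $\rho$ on $\I$
cannot be relaxed, since it is satisfied by the image of $\rho$ under any
$H$-valued perturbation of the identity.

\begin{theorem}
\label{thm-L2}
The pair $(\rho,\nu)$ has a potential in $L^2(\rho)$ for every
$\nu\in\PP_\rho$ if and only if there is a constant $C$ such that
\begin{equation}
\label{defective}
\|f-E_\rho[f|\I]\|\le C\,(1+\|\nabla f\|)
\end{equation}
for all bounded $1$-convex $f$. In this case there is a potential with
$\|\phi\|\le2C(1+d_H(\rho,\nu))$.
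\end{theorem}
\proof
Assume that the square integrable potentials exist. By the Baire theorem, for
some $k$, the targets which have a potential of norm at most $k$ are dense in a
non-empty open set $U$. We apply Lemma \ref{rigid} with $\|\phi_0\|\le k$ and
$F(s)=s$, and we let $\eps\to0$. This gives
$$
\delta\int f\,(b-a)\,d\rho\le2k\,\|b-a\|
$$
for all linked $a,b$. Put $g=f-E_\rho[f|\I]$. The measures $g^-\rho$ and
$g^+\rho$ agree on $\I$, so Lemma \ref{coupling} gives linked pairs
$a_n\uparrow g^-$, $b_n\uparrow g^+$. In the limit $\delta\|g\|^2\le2k\|g\|$,
which is (\ref{defective}) with $C=2k/\delta_0$.

Conversely, (\ref{defective}) can be written as
\begin{equation}
\label{double}
\int(f(x)-f(x'))^2\,d\rho^{(2)}\le2C^2(1+\|\nabla f\|)^2.
\end{equation}
The functions (\ref{test}) give $\kappa(r)\le32C^2/r^2$. Hence, for
$\nu\in\PP_\rho$, an optimal plan has a potential $\phi$. Subtracting an
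invariant function, we assume that zero is a conditional median of $\phi$ given
$\I$. With $\Gamma$ and $w=\phi(x)+c(x,y)$ as in the proof of Lemma
\ref{extension}, define
$$
f_n(z)=\max\left\{-n,\ \sup_{(x',y')\in\Gamma}
\bigl(w(x',y')\wedge n-c(z,y')\bigr)\right\}.
$$
These functions are bounded and $1$-convex. If $(x,y)\in\Gamma$, then
$f_n(x)=\phi(x)$ for large $n$, and we claim that $|\nabla f_n(x)|\le|x-y|$ for
all $n$.

If $f_n(x)=-n$, then $0\in\partial f_n(x)$. Otherwise the supremum at $z=x$ may
be restricted to the pairs with $|x-y'|\le|x-y|$. Indeed, it is attained at
$(x,y)$ if $w(x,y)\le n$, and if $w(x,y)>n$ the excluded pairs give less than
$n-c(x,y)$. A weak cluster point of $y'-x$ along a maximizing sequence belongs
to $\partial f_n(x)$, and this proves the claim. By the choice of the median,
the Fatou lemma and (\ref{double}),
$$
\tfrac12\|\phi\|^2\le\int(\phi(x)-\phi(x'))^2\,d\rho^{(2)}
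\le2C^2(1+d_H(\rho,\nu))^2.
$$
\qed

Concentration can be read on the finite dimensional projections. Let $k_n(r)$
be the supremum of $\rho_n(A)\rho_n(B)$ over the $r$-separated Borel subsets of
$\pi_nW$. Recall that the Poincar\'e constant $C_P(m)$ of a probability $m$ on
$\R^n$ is the least $C$ such that $\Var_mg\le C\int|\nabla g|^2dm$ for all
smooth Lipschitz $g$. Applying this to regularized distance functions, we get
\begin{equation}
\label{poincare}
k_n(r)\le C_P(\rho_n)/r^2.
\end{equation}

\begin{lemma}
\label{projections}
$\rho$ is ergodic and concentrated if and only if $\sup_nk_n(r)\to0$ as
$r\to\infty$. In this case there is $r_0$ such that, for every $n$, the
$r_0$-neighbourhood of any set of $\rho_n$-measure at least $1/2$ has measure
at least $3/4$.
\end{lemma}
\proof
The inverse images under $\pi_n$ of $r$-separated sets are $r$-separated. If
$A,B\subset W$ are compact and $r$-separated, the open sets
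$\{|\pi_n(x-x')|>r\}$ increase and cover $A\times B$, so $\pi_nA$ and $\pi_nB$
are $r$-separated for some $n$. Hence $\sup_nk_n(r)$ is the supremum of
$\rho(A)\rho(B)$ over the $r$-separated subsets of $W$. An invariant set and
its complement are $r$-separated for all $r$, and the equivalence follows. For
the last claim take $r_0$ with $\sup_nk_n(r_0)\le1/8$.
\qed

\begin{corollary}
Let $W=\R^{\N}$, $H=\ell^2$ and $\rho=m^{\otimes\N}$, where $m$ is a
probability on $\R$. An optimal map exists for every $\nu\in\PP_\rho$ if and
only if $m$ has no atoms. A potential exists for every $\nu\in\PP_\rho$ if and
only if $C_P(m)<\infty$.
\end{corollary}
\proof
If $m$ has an atom, then $\rho$ charges a hyperplane; otherwise Remark
\ref{lines} applies. By the Kolmogorov zero-one law $\rho$ is ergodic. Since
$C_P(m^{\otimes n})=C_P(m)$, a finite Poincar\'e constant implies concentration
by (\ref{poincare}). Conversely, Gozlan, Roberto and Samson \cite{GRS} have
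proved that the last property of Lemma \ref{projections}, for all the measures
$m^{\otimes n}$, implies $C_P(m)<\infty$.
\qed

\begin{remarkk}
{\rm Let $\rho$ be a product of centered Gaussian laws with positive, unbounded
variances $\sigma_i^2$. It satisfies the hypothesis of Theorem 6.1 of
\cite{F-U}, and it is ergodic. The sets $\{x_i\le-\sigma_i\}$ and
$\{x_i\ge\sigma_i\}$ show that it is not concentrated. Thus the optimal map
exists for all $\nu\in\PP_\rho$, but for a generic $\nu$ it derives from no
measurable $1$-convex function.}
\end{remarkk}

\section{The case of log-concave measures}
\label{logconcave}

In this section $\rho$ is log-concave: each of its images under a continuous
linear map of finite rank has a log-concave density on some affine subspace. We
need two results about a log-concave probability $m$ on $\R^n$, in which $K$ is
a universal constant. The first is the solution of the
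Kannan-Lov\'asz-Simonovits conjecture, for which we refer to Theorem 1.1 of
Bizeul, Klartag and Lehec \cite{BKL} (cf.\ also \cite{Ba-K}):
\begin{equation}
\label{KLS}
C_P(m)\le K\,\|{\rm Cov}(m)\|_{\rm op}.
\end{equation}
The second is due to E. Milman \cite{Mil1,Mil2}: if the $r_0$-neighbourhood of
every set of $m$-measure at least $1/2$ has measure at least $3/4$, then
$C_P(m)\le Kr_0^2$.

These results take care of the concentration. The main point is the
$H$-regularity, which cannot be obtained by disintegration (Remark
\ref{example}). We prove it with random triangles whose points have bounded
densities. In finite dimension these come from the displacement interpolation
of McCann \cite{Mc2} and the generalized geodesics of \cite{AGS}, Section 9.2.

\begin{lemma}
\label{triangle}
Let $\sigma_0,\sigma_1,\sigma_2$ be probabilities with $\sigma_i\le D\rho$ and
$d_H(\sigma_0,\sigma_i)<\infty$. There are random variables $X_i$ of laws
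$\sigma_i$ such that $E|X_i-X_0|^2\le d_H^2(\sigma_0,\sigma_i)$ and such that
the law of every convex combination $\sum\lambda_iX_i$ is dominated by $D\rho$.
\end{lemma}
\proof
Fix $n$. Let $p$ be the log-concave density of $\rho_n$ on its affine hull and
let $s_i\le Dp$ be the density of $\pi_n\sigma_i$. Let $T_i$ be the Brenier map
from $\pi_n\sigma_0$ to $\pi_n\sigma_i$, so that $T_0$ is the identity. By
Theorem 4.4 of \cite{Mc2}, we have $\pi_n\sigma_0$-almost surely
$$
s_0=s_i(T_i)\det\nabla T_i\le D\,p(T_i)\det\nabla T_i,
$$
where the derivatives are in the sense of Alexandrov. Put
$T=\sum\lambda_iT_i$. Both $p$ and the determinant of positive matrices are
log-concave, hence $s_0\le D\,p(T)\det\nabla T$. Since $T$ is the gradient of a
convex function, the change of variables formula (\cite{Mc2}, Corollary 4.3)
gives $T\pi_n\sigma_0\le D\rho_n$.

By gluing, choose $X_i^n$ of laws $\sigma_i$ such that
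$\pi_nX_i^n=T_i(\pi_nX_0^n)$. For $k\le n$ we have
$E|\pi_k(X_i^n-X_0^n)|^2\le d_H^2(\sigma_0,\sigma_i)$, and the law of
$\pi_k\sum\lambda_iX_i^n$ is dominated by $D\rho_k$. The laws of the triples
have fixed marginals, so they have a weak cluster point. Both properties pass
to this limit for every $k$, and it remains to let $k\to\infty$.
\qed

\begin{lemma}
\label{segment}
Let $X$ and $\eta$ be random variables with values in $W$ and $H$. Assume that
the law of $X+t\eta$ is dominated by $D\rho$ for all $t\in[0,1]$. Then
$q_f(X,\eta)=0$ almost surely, for every bounded $1$-convex $f$.
\end{lemma}
\proof
The semiconvex function $t\mapsto f(X+t\eta)$ has at most countably many
corners. By the Fubini theorem there is a sequence $t_k\to0$ such that
$q_f(X+t_k\eta,\eta)=0$ almost surely. For $h\in H$ and $g\in C_b(W)$,
$$
E|q_f(X+t_k\eta,h)-q_f(X,h)|\le2D\int|q_f(\cdot,h)-g|\,d\rho
+E|g(X+t_k\eta)-g(X)|.
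$$
Hence $q_f(X+t_k\eta,h)\to q_f(X,h)$ in probability. This extends to the random
$h$ with finitely many values, and then to $h=\eta$, because $q_f$ is uniformly
Lipschitz in $h$.
\qed

\begin{theorem}
\label{thm-lc}
For a log-concave probability $\rho$ on $W$ the following are equivalent:
\begin{enumerate}
\item[i)] There is a bounded, injective operator $Q$ on $H$ such that
${\rm Cov}_\rho(\ell_i,\ell_j)=(Qe_i,e_j)$ for all $i,j$.
\item[ii)] For every $\nu\in\PP_\rho$ the optimal plan is unique and is given
by a map $T=I_W+\nabla\phi$, whose potential $\phi$ is $\rho$-almost surely
unique up to an additive constant.
\end{enumerate}
In this case $\phi\in L^2(\rho)$ and
$$
\Var_\rho\phi\le2K\|Q\|_{\rm op}\,d_H^2(\rho,\nu).
$$
Moreover $T$ and $\phi$ exist, and are unique in the same sense, for every
$\nu$ which agrees with $\rho$ on $\I$.
\end{theorem}
\proof
Suppose first only that the covariance is given by a bounded operator $Q$. For
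$v\in H$, the sums $\sum_{i\le n}(v,e_i)(\ell_i-E_\rho[\ell_i])$ converge in
$L^2(\rho)$, hence almost surely along a subsequence. The set $W_v$ where this
subsequence converges belongs to $\I$, and its limit $\hat v$ satisfies
\begin{equation}
\label{linear}
\hat v(x+h)=\hat v(x)+(v,h)\quad(x\in W_v,\ h\in H),\qquad
\|\hat v\|^2=(Qv,v).
\end{equation}

Assume i). By (\ref{KLS}), (\ref{poincare}) and Lemma \ref{projections}, $\rho$
is ergodic and concentrated. By Lemma \ref{coupling}, any two probabilities
which are absolutely continuous with respect to $\rho$ are joined by an
$H$-plan.

Let us show that $\rho$ is $H$-regular. Otherwise there are a bounded
$1$-convex $f$, a set $S$ of positive measure and a measurable map
$N:S\to H\setminus\{0\}$ with $N(x)\in\partial f(x)-\partial f(x)$. Then
$|(N(x),h)|\le q_f(x,h)$. Let $v\ne0$ be a point of the support of the image of
$\rho|_S$ under $N$. As $(Qv,v)>0$, there are $s\in\R$ and $\delta>0$ such that
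the subsets $B_0=\{\hat v\le s\}$ and $B_2=\{\hat v\ge s+\delta\}$ of $W_v$
have positive measure. We take an $H$-plan between $\rho(\cdot|B_0)$ and
$\rho(\cdot|B_2)$ and condition it on $\{|x-y|\le R\}$, with $R$ large. This
gives variables $Z_0\in B_0$ and $Z_2\in B_2$ with bounded densities and
$|Z_2-Z_0|\le R$. The set
$$
B_1=\{x\in S:\ |N(x)-v|\le\delta/(2R)\}
$$
has positive measure. We glue to the pair $(Z_0,Z_2)$ a variable $Z_1$ of law
$\rho(\cdot|B_1)$ with $Z_1-Z_0\in H$, and we condition on
$\{|Z_1-Z_0|\le R'\}$, with $R'$ large. The resulting laws $\sigma_i$ are
carried by the sets $B_i$, they satisfy the hypothesis of Lemma \ref{triangle},
and $d_H(\sigma_0,\sigma_2)\le R$.

Let $X_0,X_1,X_2$ be given by that lemma. Lemma \ref{segment}, applied to the
two sides of the triangle which start from $X_1$, shows that $N(X_1)$ is
orthogonal to $X_0-X_1$ and to $X_2-X_1$. Hence it is orthogonal to $X_2-X_0$,
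and (\ref{linear}) gives almost surely
$$
\delta\le(v,X_2-X_0)=(v-N(X_1),X_2-X_0)\le\frac\delta{2R}\,|X_2-X_0|.
$$
This contradicts $E|X_2-X_0|^2\le R^2$. Thus $\rho$ is $H$-regular. Theorem
\ref{thm-map} and Corollary \ref{brenier} now give the existence of $\phi$, and
the existence and the uniqueness of $T$ and of the optimal plan.

Let $\phi,\phi'$ be two potentials of $(\rho,\nu)$. By Proposition \ref{same},
$\xi=T-I_W$ belongs almost surely to both subdifferentials. If $u=\phi'-\phi$
is not almost surely constant, then $\{u<s\}$ and $\{u>s\}$ have positive
measure for some $s$. As above, Lemma \ref{triangle} (with $\sigma_2=\sigma_1$)
gives $X_0,X_1$ such that $u(X_0)<s<u(X_1)$ and $\eta=X_1-X_0\in H$, and such
that all the variables $X_0+t\eta$, $t\in[0,1]$, have absolutely continuous
laws. Almost surely, the functions $t\mapsto\phi(X_0+t\eta)$ and
$t\mapsto\phi'(X_0+t\eta)$ are semiconvex, lower semicontinuous and finite at
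$0$ and $1$. Hence they are absolutely continuous on $[0,1]$. By the Fubini
theorem, both have the derivative $(\xi(X_0+t\eta),\eta)$ for almost all $t$.
Therefore $u(X_0)=u(X_1)$, which is absurd.

For the variance we use the approximation of \cite{F-U}, Section 4. Let
$\nu\in\PP_\rho$ and let $\ga$ be the optimal plan. The measure $\rho_n$ has a
density, because $Q$ is injective. Let $\Phi_n,\Psi_n$ be conjugate convex
Brenier potentials of $(\rho_n,\pi_n\nu)$, and put
$$
\phi_n=(\Phi_n-\tfrac12|\cdot|^2)\circ\pi_n,\qquad
\psi_n=(\Psi_n-\tfrac12|\cdot|^2)\circ\pi_n,
$$
with the constant chosen so that $\int\phi_nd\rho=0$. Then $G_n\ge0$ and
$$
2\int G_n\,d\ga=d_H^2(\rho,\nu)-d_H^2(\rho_n,\pi_n\nu).
$$
This tends to zero: as in Lemma \ref{triangle}, the finite dimensional optimal
plans lift to $\Sigma(\rho,\nu)$, and a cluster point of the lifts has cost at
most $\lim_nd_H^2(\rho_n,\pi_n\nu)$. The Poincar\'e inequality applies to
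$\phi_n$, as one sees by replacing $\Phi_n$ with its inf-convolutions with
$k|\cdot|$, $k\to\infty$. Hence (\ref{KLS}) gives
$\|\phi_n\|^2\le K\|Q\|_{\rm op}d_H^2(\rho,\nu)$, and the bound follows from
Lemma \ref{limit}.

Conversely, assume ii). The indicator function of any set of $\I$ is a
potential of $(\rho,\rho)$, so $\rho$ is ergodic. It is concentrated by Theorem
\ref{thm-pot}. Lemma \ref{projections} and Milman's theorem give
$\sup_nC_P(\rho_n)<\infty$. Applied to linear functions, this shows that the
covariance is given by a bounded operator $Q$. If $Qv=0$ for a unit vector $v$,
then $\hat v=0$ almost surely. The function equal to $1-e^{-|\hat v|}$ on $W_v$
and to zero elsewhere is then bounded, $1$-convex and almost nowhere
differentiable. This contradicts Theorem \ref{thm-map}.
\qed

\begin{remarkk}
{\rm Without (\ref{KLS}), the proof shows that ii) holds if and only if
$\sup_nC_P(\rho_n)<\infty$ and $Q$ is injective. The use of (\ref{KLS}) in the
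statement above cannot be avoided. Indeed, a product of isotropic log-concave
measures satisfies i) with $Q=I_H$, and ii) forces the Poincar\'e constants of
the factors to be bounded.}
\end{remarkk}

\begin{remarkk}
\label{example}
{\rm Let $W=\R^{\N}$, $H=\ell^2$ and $a_i=1/(2i)$ for $i\ge1$. Let $x_0$ be a
standard Gaussian variable conditioned to lie in $[0,1]$, and put
$x_i=(1+a_ix_0)U_i$, where the $U_i$ are uniform on $[-1,1]$ and
$x_0,U_1,U_2,\ldots$ are independent. The law $\rho$ of $(x_i,i\ge0)$ is
carried by the convex set
$$
V=\{x:\ 0\le x_0\le1,\ |x_i|\le1+a_ix_0\mbox{ for all }i\ge1\}.
$$
On its support, the density of $(x_0,\ldots,x_n)$ is proportional to
$e^{-x_0^2/2}\prod_{i\le n}(1+a_ix_0)^{-1}$, which is log-concave since
$\sum a_i^2<1$. The coordinates are uncorrelated, with positive and bounded
variances. Hence Theorem \ref{thm-lc} applies.

Now let $h\in H$ with $h_0<0$. Given $x_0$, the events
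$\{|x_i+h_i|>1+a_i(x_0+h_0)\}$ are independent, and their probabilities are at
least $\min(1,a_i|h_0|/2)$. By the Borel-Cantelli lemma $x+h\notin V$ almost
surely, and the same holds for $h/k$, $k\ge1$. Consequently, if $F$ is any
finite dimensional subspace of $H$ on which $h_0$ does not vanish identically,
almost every $x$ lies on the boundary of the convex set $V\cap(x+F)$ in $x+F$.
The conditional measures of $\rho$ along $F$ are thus carried by sets of
dimension at most $\dim F-1$. The hypothesis of Theorem 6.1 of \cite{F-U}
therefore fails for every choice of the subspaces, and so does the condition on
lines of Remark \ref{lines}.}
\end{remarkk}

\end{document}
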